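\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{mainthm}{\textsc{Theorem}}
\newtheorem{mainprop}{\textsc{Proposition}}
\newtheorem{maincor}{\textsc{Corollary}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Sph}{\mathbf S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Nul}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\sgn}{sgn}
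\DeclareMathOperator{\sech}{sech}

\title{A dihedral Bott-type iteration formula and the Morse index of saddle towers and Lawson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1970 Lawson constructed the closed minimal surfaces $\xi_{m-1,k-1}$ of the three-sphere, and in 1988 Karcher constructed the saddle towers $\Xi_k$, which model them for large $m$. Their Morse indices have been computed only along a few one-parameter subfamilies.

We regard these surfaces as dihedrally symmetric iterates of one disc, and we establish a Bott-type formula in which a Neumann problem on the disc controls all Floquet multipliers. With it we compute the index and nullity of the quotient of $\Xi_k$ by $m$ periods for all $k\geq3$ and $m\geq1$. The index is $2km-3-4\lfloor m\alpha_k\rfloor$, where $\alpha_k$ is the unique root of an explicit equation.

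As a second application we prove that, for all but finitely many pairs $m\geq k\geq3$, the index of $\xi_{m-1,k-1}$ is $2km-1-4\lfloor m\alpha_{m,k}\rfloor$, where $1/m\leq\alpha_{m,k}<2/k$ and $\alpha_{m,k}\to\alpha_k$ as $m\to\infty$.
\vskip0.2truecm
\noindent\textbf{AMS Subject Classification:} 53A10, 53C42, 58E12, 58J50.
\vskip0.1truecm
\noindent\textbf{Keywords:} Morse index, Bott iteration formula, dihedral group action, saddle tower, Lawson surface.
\end{abstract}

\tableofcontents

\section{Introduction and description of the main results}

The Morse index of a minimal surface counts the independent deformations that decrease its area to second order. It is a basic invariant in min-max theory, and the nullity is the first obstruction in gluing and deformation problems. Both are known exactly for few surfaces. Two classical test cases are the Lawson surfaces $\xi_{m-1,k-1}\subset\Sph^3$ \cite{Law70} and the maximally symmetric saddle towers $\Xi_k\subset\R^3$ of Karcher \cite{Kar88}. The tower $\Xi_k$ is singly periodic and desingularizes $k$ planes meeting at equal angles along a line. We write $\Xi_{k,m}$ for its quotient by $m$ periods. Both $\Xi_{k,m}$ and $\xi_{m-1,k-1}$ have genus $(m-1)(k-1)$.

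The work of Montiel and Ros \cite{MR91} gives the index and nullity of $\Xi_{k,1}$ and $\Xi_{2,m}$. Kapouleas and Wiygul \cite{KW20} proved that $\xi_{g,1}$ has index $2g+3$ and nullity $6$ for $g\geq2$, and they raised the case $m\geq k\geq3$. The family $\xi_{g,1}$ was recently revisited, by means of representation theory, by Karpukhin and Schulz \cite{KS26}. For the other Lawson surfaces, lower bounds come from counting nodal domains (cf.\ \cite{Cho90,KuW26}).

The closest earlier work is that of Wiygul \cite{Wiy26}. He showed that $\Xi_{k,2}$ has index $4k-3$, and that $\Xi_{3,m}$ has index $6m-3-4\lfloor m\alpha^*\rfloor$ for a number $\alpha^*\in(1/3,1/2)$ defined by an eigenvalue crossing. He left the general case open, observing that for larger $k$ each rotational symmetry type may carry a threshold of its own.

Our starting point lies in Hamiltonian dynamics. Bott's formula \cite{Bot56} writes the index of an iterated closed geodesic as a sum, over roots of unity, of an index function on the circle. Hu, Portaluri and Yang \cite{HPY17} refined it for dihedrally symmetric orbits. They paired conjugate multipliers, reduced each pair to a boundary value problem on half a period, and showed that the Neumann problem on this half period controls all multipliers at once. In this paper we carry that scheme over to minimal surfaces, where the index function lives on a two-dimensional torus. It turns out that only one pair of conjugate rotational types carries a threshold, for every $k$.

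\subsection{Equivariant set-up, description of the problem and main results}

Throughout the paper $k\geq3$, $\kappa=1/k$ and $\delta=1-\kappa$. The letter $\Sigma$ denotes either $\Xi_{k,m}$ with $m\geq1$, or $\xi_{m-1,k-1}$ with $m\geq k$. For the towers, $\Ind$ refers to compactly supported variations and $\Nul$ is the dimension of the space of bounded Jacobi fields.

As recalled in Section \ref{sec:prelim}, $\Sigma$ is tiled by $2mk$ copies of a disc $D$, which we identify conformally with the strip
\[
\cS=\{(\tau,\vartheta)\mid \tau\in\R,\ |\vartheta|\leq\pi/2\},\qquad \zeta=e^{\tau+i\vartheta}.
\]
Its four \emph{vertices} are $\zeta=0,\infty,\pm i$. Its four \emph{edges} are the half-lines into which they divide the boundary. The second variation of area on $D$ is the Hermitian form
\[
Q(u)=\int_{\cS}\big(|\nabla u|^2-V|u|^2\big)\,d\tau\,d\vartheta .
\]
Here $V\,d\tau\,d\vartheta$ is $|A|^2dA$ for the towers and $(|A|^2+2)\,dA$ for the Lawson surfaces. The form is defined on the space $\cH$ of complex functions with $\int(|\nabla u|^2+V|u|^2)<\infty$.

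\begin{defn}
For $(a,b)\in\R^2$, let $\cH_{a,b}$ be the space of those $u\in\cH$ such that
\begin{equation}\label{eq:bloch}
u(\tau,\pi/2)=-e^{-i\pi(b+a\sgn\tau)}\,u(-\tau,-\pi/2).
\end{equation}
We denote by $\ind(a,b)$ and $\nul(a,b)$ the index and nullity of $Q$ on $\cH_{a,b}$. The class $(a,b)$ is \emph{stable} if $\ind(a,b)=0$, \emph{degenerate} if $\nul(a,b)>0$, and \emph{trivial} if $a+b$ and $a-b$ are both even integers.
\end{defn}

\begin{mainprop}[\textbf{A dihedral Bott-type formula}]\label{prop:bott}
We have
\[
\Ind(\Sigma)=\sum_{p=1-m}^{m}\ \sum_{q=0}^{k-1}\ind\Big(\frac pm,\frac qk\Big),\qquad
\Nul(\Sigma)=\sum_{p=1-m}^{m}\ \sum_{q=0}^{k-1}\nul\Big(\frac pm,\frac qk\Big).
\]
The trivial class is stable, with nullity $1$ for the towers and $2$ for the Lawson surfaces. Every other class satisfies $\ind(a,b)+\nul(a,b)\leq1$.
\end{mainprop}

The problem is therefore to find the stable classes.

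\paragraph{The index of the saddle towers.}
For $a\in[0,1]$ put $y(\varphi)=\pi a/2+(1-2a)\varphi$. For $-1<\mu<2$ let
\[
S(\mu)=\int_0^{\pi/2}\tan^\mu\!\varphi\,\cos\varphi\,\sin y\,d\varphi,\qquad
C(\mu)=\int_0^{\pi/2}\tan^\mu\!\varphi\,\cos\varphi\,\cos y\,d\varphi,
\]
and define
\[
\cF_k(a)=S(\delta)\big[2\delta\,S(2\delta-1)+(1-2a)\,C(2\delta)\big]-(2\delta-1)\,C(\delta+1)\,C(2\delta).
\]

\begin{mainthm}\label{thm:towers}
For every $k\geq3$ the function $\cF_k$ has exactly one zero $\alpha_k$ in $(0,1)$. For every $m\geq1$,
\[
\Ind(\Xi_{k,m})=2km-3-4\lfloor m\alpha_k\rfloor,\qquad
\Nul(\Xi_{k,m})=\begin{cases}3&\text{if }m\alpha_k\notin\Z,\\ 7&\text{if }m\alpha_k\in\Z.\end{cases}
\]
Moreover $\alpha_k\leq2/k$, and $k\alpha_k\to(\sqrt5-1)/2$ as $k\to\infty$.
\end{mainthm}

The proof does not use the two theorems of \cite{Wiy26}. Comparison with them shows that $\alpha_3=\alpha^*$ and that $\alpha_k<1/2$ for all $k$.

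\paragraph{The index of the Lawson surfaces.}
For $\Sigma=\xi_{m-1,k-1}$, let $\alpha_{m,k}$ be the largest $a\in[0,1]$ for which the class $(a,\kappa)$ is stable.

\begin{mainthm}\label{thm:lawson}
Let $m\geq k\geq3$.
\begin{itemize}
\item[(i)] We have $1/m\leq\alpha_{m,k}<2/k$. For each fixed $k$, $\alpha_{m,k}\to\alpha_k$ as $m\to\infty$.
\item[(ii)] For all pairs $(m,k)$ with $k=3$, and for all but finitely many pairs with $k\geq4$,
\[
\Ind(\xi_{m-1,k-1})=2km-1-4\lfloor m\alpha_{m,k}\rfloor .
\]
For these pairs the nullity is $6$, unless $m\alpha_{m,k}$ is an integer larger than $1$, in which case it is $10$.
\item[(iii)] For every pair, the right-hand side in (ii) is an upper bound for the index.
\end{itemize}
\end{mainthm}

\begin{maincor}\label{cor:growth}
For every $k\geq3$,
\[
\lim_{m\to\infty}\frac{\Ind(\xi_{m-1,k-1})}{m}=2k-4\alpha_k .
\]
In contrast with the case $k=2$, the index is not an affine function of the genus, even for large $m$.
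\end{maincor}

\begin{rem}
Theorem \ref{thm:towers} covers all the surfaces $\Xi_{k,m}$ with $k\geq3$. Theorem \ref{thm:lawson} falls short of a complete answer in two ways. It is proved by compactness, so we can neither list nor exclude the finitely many possible exceptions, and we have no closed equation for $\alpha_{m,k}$. We also do not know whether the nullities $7$ and $10$ occur.
\end{rem}

Several tools are borrowed. Lemma \ref{lem:split} and the role of the Neumann problem are adapted from \cite{HPY17}. Comparison with Neumann problems on tiles goes back to \cite{MR91}, and the nodal argument in Lemma \ref{lem:neumann} is modelled on \cite{KW20}. The Dirichlet-to-Neumann reduction for the towers is that of \cite{Wiy26}. Lemma \ref{lem:hersch} is an equivariant form of Hersch's argument \cite{Her70}. Proposition \ref{prop:field} is in the spirit of the description of Jacobi fields by period conditions in \cite{MR91,EK93}.

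\section{Geometric preliminaries and symmetry constraints}\label{sec:prelim}

In this section we describe the fundamental disc and solve the Neumann problem on it.

\subsection{The fundamental disc}

\paragraph{Lawson surfaces.}
Write points of $\Sph^3\subset\C^2$ as $(z,w)=(x_1+ix_2,x_3+ix_4)$, and put $\theta_1=\arg z$, $\theta_2=\arg w$. Let $\Omega$ be the closed tetrahedron $\{|\theta_1|\leq\pi/2m,\ |\theta_2|\leq\pi/2k\}$. The four edges of $\Omega$ on which $\theta_1=\pm\pi/2m$ and $\theta_2=\pm\pi/2k$ form a geodesic quadrilateral. We use the following known facts \cite{Law70,CS09,KW22}.
\begin{itemize}
\item The quadrilateral bounds an embedded disc $D\subset\Omega$ of least area, which is invariant under $z\mapsto\bar z$ and under $w\mapsto\bar w$.
\item Repeated half-turns about the edges extend $D$ to the closed embedded surface $\Sigma$. It is tiled by the discs $\gamma D$, where $\gamma$ runs through the abelian group $G$ of order $2mk$ generated by
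\[
\gamma_\pm(z,w)=(e^{i\pi/m}z,\ e^{\pm i\pi/k}w).
\]
\end{itemize}
The two reflections preserve the unit normal $\nu$, and a half-turn about an edge reverses it. Each $\gamma_\pm$ is the product of a half-turn and the two reflections, so it reverses $\nu$.

Map $D$ conformally onto $\cS$, sending the two vertices on $\{w=0\}$ to $\tau=\pm\infty$ and a third vertex to $(0,\pi/2)$. The reflections are anticonformal involutions, so they become $\tau\mapsto-\tau$ and $\vartheta\mapsto-\vartheta$, and the fourth vertex goes to $(0,-\pi/2)$. After composing with these reflections if necessary, we may assume that on the edges $\tau$ has the sign of $\theta_1$ and $\vartheta$ that of $\theta_2$. Then
\begin{equation}\label{eq:glue}
\gamma_+(-\tau,-\pi/2)=(\tau,\pi/2)\ \text{ for }\tau>0,\qquad
\gamma_-(\tau,\pi/2)=(-\tau,-\pi/2)\ \text{ for }\tau<0 .
\end{equation}

\paragraph{Saddle towers.}
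We refer to \cite{Kar88} and \cite[Section 2]{Wiy26} for the following description. Let the period of $\Xi_k$ be a vertical translation by $2\pi$. Let $\gamma_\pm$ be the screw motions that translate by $\pi$ and rotate by $\pm\pi/k$ about the axis. Modulo $m$ periods they generate an abelian group $G$ of order $2mk$.

The surface $\Xi_{k,m}$ is tiled by the $G$-images of a disc $D$ bounded by four horizontal half-lines. This disc is symmetric in a horizontal plane and in a vertical plane through the axis. The Weierstrass data identify it with a sector of angle $\pi/k$, on which the Gauss map is the $(k-1)$-th power. Taking the $k$-th power as the coordinate $\zeta$, we again obtain \eqref{eq:glue}. The vertices $\pm i$ are ends, and
\begin{equation}\label{eq:Vk}
V=V_\kappa:=2\delta^2\sech^2(\delta\tau).
\end{equation}
The index and nullity of $\Xi_{k,m}$ are those of $\int(|\nabla u|^2-|A|^2|u|^2)$ on the space $H^1$ of the compact Riemann surface obtained by adding the ends \cite{FC85,MR91}.

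In both cases $V$ is even in $\tau$ and in $\vartheta$, the space $\cH$ is the space $H^1$ of a tile, and it embeds compactly in $L^2(V)$.

\begin{lem}\label{lem:mass}
We have $\int_\cS V=4\pi\delta$ for the towers and $\int_\cS V>4\pi\delta$ for the Lawson surfaces.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:Vk}. For a Lawson surface, the Gauss equation and the Gauss--Bonnet theorem give
\[
\int_\cS V=4|D|+4\pi\Big(1-\frac1m-\frac1k\Big).
\]
So we must show that $|D|>\pi/m$. Let $r$ be the distance from the circle $\{w=0\}$. The level set of $r$ in $\Omega$ is a flat rectangle with sides $(\pi/m)\cos r$ and $(\pi/k)\sin r$. For almost every $r$, the disc $D$ meets it in a compact one-manifold whose boundary consists of the four corners. This manifold contains two arcs joining distinct corners. By the coarea formula,
\[
|D|\geq2\pi\int_0^{\pi/2}\min\Big(\frac{\cos r}m,\frac{\sin r}k\Big)dr
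=2\pi\Big(\frac1m+\frac1k-\sqrt{\frac1{m^2}+\frac1{k^2}}\Big).
\]
The right-hand side exceeds $\pi/m$ because $4m>3k$.
\end{proof}

\subsection{The Neumann problem}

For a Lawson surface, let $\cK$ be the complex span of the Jacobi fields $J_1=\langle\partial_{\theta_1},\nu\rangle$ and $J_2=\langle\partial_{\theta_2},\nu\rangle$. For a tower, let $\cK$ be spanned by $\tanh\delta\tau$.

\begin{lem}\label{lem:neumann}
The following statements hold.
\begin{itemize}
\item[(i)] If $u\in\cH\setminus\{0\}$ vanishes on all four edges, then $Q(u)>0$.
\item[(ii)] If $u\in\cH$ and $\int Vu=0$, then $Q(u)\geq0$, with equality exactly when $u\in\cK$.
\item[(iii)] We have $\cK\subset\cH_{0,0}$, and no nonzero element of $\cK$ vanishes on a whole edge.
\end{itemize}
\end{lem}

\begin{proof}
Consider the eigenvalue problem $-\Delta u=\lambda Vu$. Claim (i) says that the first Dirichlet eigenvalue exceeds $1$. Claim (ii) says that the first nonzero Neumann eigenvalue is $1$, with eigenspace $\cK$.

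For a tower, $\frac12V(d\tau^2+d\vartheta^2)$ is the metric of a spherical lune of angle $\pi\delta<\pi$. The eigenvalues are $\frac12(j+l/\delta)(j+l/\delta+1)$, with integers $j\geq0$ and $l\geq0$ in the Neumann case, and $l\geq1$ in the Dirichlet case. The three claims follow.

Now let $\Sigma$ be a Lawson surface, and let $e_1,e_2$ be the unit vectors along $\partial_{\theta_1},\partial_{\theta_2}$. Let $E$ be the edge $\theta_1=\pi/2m$, $\theta_2=\pi/2k$. Since $D\subset\Omega$, the inner conormal along $E$ is $-(\sin\omega\,e_1+\cos\omega\,e_2)$ with $0\leq\omega\leq\pi/2$. We may therefore take $\nu=\cos\omega\,e_1-\sin\omega\,e_2$ on $E$.

(i) The disc $D$ is stable because it has least area. If (i) fails, there is a Jacobi field $f>0$ on $D$ vanishing on $\partial D$. By odd reflection it extends smoothly to $\Sigma$. The Jacobi field $K=x_1\nu_3-x_3\nu_1$ is even under both reflections, and in the interior of $E$
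\[
K=x_1\sin\omega\,\sin(\pi/2k)+x_3\cos\omega\,\sin(\pi/2m)>0 .
\]
Green's formula gives $\int_{\partial D}K\,\partial_nf=0$, which contradicts Hopf's lemma.

(iii) The field $J_1$ is odd in $\tau$ and even in $\vartheta$, while $J_2$ is even in $\tau$ and odd in $\vartheta$. Hence $\cK\subset\cH_{0,0}$. At the two endpoints of an edge, $(J_1,J_2)$ takes the values $(\pm1,0)$ and $(0,\pm1)$. This proves the second assertion.

(ii) Both $J_1$ and $J_2$ are even under the half-turns, so they satisfy the Neumann condition on the edges. We have $J_1\geq0$ on $E$, hence on the whole boundary of $\{\tau>0\}$. The negative part of $J_1$ on this half of $\cS$ vanishes on the boundary and has $Q=0$, so it is zero by (i). Thus $J_1>0$ in $\{\tau>0\}$. In the same way $J_2<0$ in $\{\vartheta>0\}$.

Let $\cT$ be the triangle $\{\tau\geq0,\ \vartheta\geq0\}$. Impose the Dirichlet condition on one of its three sides and the Neumann condition on the other two. If that side is $\{\tau=0\}$ or $\{\vartheta=0\}$, the first eigenvalue is $1$, with eigenfunction $J_1$ or $J_2$. If it is $E$, the first eigenvalue exceeds $1$ by (i). This proves (ii) for functions that are odd in at least one variable.

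Suppose finally that $f$ is a real nonconstant Neumann eigenfunction, even in both variables, with $\lambda\leq1$. It changes sign, so it has a positive nodal domain and a negative one in $\cT$. They cannot both meet all three open sides of $\cT$. Otherwise these two domains and the exterior of $\cT$, each joined to the three sides, would give a planar embedding of the graph $K_{3,3}$. So some nodal domain $U$ misses a side. Then $f\mathbf 1_U$ vanishes on that side and $Q(f\mathbf 1_U)\leq0$. It must be a first eigenfunction of the corresponding mixed problem. This is impossible, since it vanishes on an open set.
\end{proof}

\section{A dihedral-equivariant decomposition of the space of variations}

We first decompose under the group $G$. We then use a reflection to pass to half of the disc.

\paragraph{Proof of Proposition \ref{prop:bott}.}
The complexified space $H^1$ of $\Sigma$, or of its compactification, is the sum of the isotypic subspaces of $G$. These are orthogonal for the second variation. Each is described by
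\[
u\circ\gamma_\pm=-e^{-i\pi(a\pm b)}u,\qquad (a,b)=(p/m,q/k),
\]
and the $2mk$ pairs $(p,q)$ in the statement give each character once. The group $G$ permutes the tiles simply transitively. By \eqref{eq:glue}, restriction to $D$ therefore identifies this subspace with $\cH_{a,b}$, and the second variation with $2mk\,Q$. This proves the two formulas.

Let $u\in\cH_{0,0}$, and split it into its parts that are even and odd under $(\tau,\vartheta)\mapsto(-\tau,-\vartheta)$. These parts are $Q$-orthogonal. The even part vanishes on the edges by \eqref{eq:bloch}, and the odd part has $V$-mean zero. By Lemma \ref{lem:neumann}, $Q\geq0$ on $\cH_{0,0}$, with kernel $\cK$.

Let $(a,b)$ be nontrivial, and suppose that $Q\leq0$ on a two-dimensional subspace of $\cH_{a,b}$. This subspace contains some $u\neq0$ with $\int Vu=0$, so $u\in\cK$. Then $u$ satisfies \eqref{eq:bloch} both for $(a,b)$ and for $(0,0)$. Hence it vanishes on an edge, contrary to Lemma \ref{lem:neumann}(iii). \qed

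\medskip
Condition \eqref{eq:bloch} is unchanged by $(a,b)\mapsto(a+1,b\pm1)$. The reflection $\tau\mapsto-\tau$ changes the sign of $a$, and complex conjugation changes the signs of $a$ and $b$. Hence $\ind$ and $\nul$ take the same values at
\begin{equation}\label{eq:sym}
(a,b),\qquad(\pm a,\pm b),\qquad(1-a,1-b).
\end{equation}

Let $\cS^-=\cS\cap\{\tau\leq0\}$, and let $Q^-$ be the form $Q$ integrated over $\cS^-$. Let $\cH^\beta$ be the space of restrictions to $\cS^-$ of functions in $\cH$ with $u(\tau,\pi/2)=e^{i\pi\beta}u(\tau,-\pi/2)$. We put
\[
\cW_b=\{(u_1,u_2)\in\cH^{1-b}\times\cH^{-b}\mid u_1=u_2\text{ on }\{\tau=0\}\}.
\]
With $c=\cos(\pi a/2)$ and $s=\sin(\pi a/2)$, we define on $\cW_b$ the form
\[
B_a(u_1,u_2)=c^2\,Q^-(u_1)+s^2\,Q^-(u_2).
\]
The space $\cW_b$ does not depend on $a$.

\begin{lem}\label{lem:split}
For $a\in[0,1]$ there is a linear map $\cW_b\to\cH_{a,b}$ that pulls $Q$ back to $2B_a$. It is an isomorphism if $0<a<1$.
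\end{lem}

\begin{proof}
For $\tau\leq0$ put
\[
u(\tau,\vartheta)=e^{i\pi a/2}(cu_1-isu_2)(\tau,\vartheta),\qquad
u(-\tau,\vartheta)=e^{-i\pi a/2}(cu_1+isu_2)(\tau,\vartheta).
\]
On $\{\tau=0\}$ both expressions equal the common trace of $u_1$ and $u_2$. We also have
\[
(cu_1\mp isu_2)(\tau,\pi/2)=-e^{-i\pi b}(cu_1\pm isu_2)(\tau,-\pi/2),
\]
which is \eqref{eq:bloch}. The parallelogram identity gives $Q(u)=2B_a(u_1,u_2)$. If $cs\neq0$, the two formulas can be solved for $u_1$ and $u_2$, and the same computation shows that $(u_1,u_2)\in\cW_b$.
\end{proof}

\begin{lem}\label{lem:convex}
Let $0\leq a'<a<a''\leq1$, and suppose that $(a',b)$ and $(a'',b)$ are stable. Then $(a,b)$ is stable. If it is also degenerate, then $(t,b)$ is degenerate for every $t\in(0,1)$.
\end{lem}

\begin{proof}
The forms $B_{a'}$ and $B_{a''}$ are nonnegative, and $B_a$ is a combination of them with positive coefficients. So $B_a\geq0$, and a null vector of $B_a$ lies in the kernels of both $B_{a'}$ and $B_{a''}$. Every $B_t$ is a linear combination of these two forms.
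\end{proof}

\section{Instability criteria}

We give two ways of showing that a class is unstable. The first uses only the total mass of $V$. The second uses the explicit potential of the towers.

\subsection{Equivariant maps into the sphere}

For a function $g\colon\cS\to\C\cup\{\infty\}$ we put
\[
N_g=\Big(\frac{2g}{1+|g|^2},\ \frac{|g|^2-1}{|g|^2+1}\Big)\in\Sph^2\subset\C\times\R,\qquad
E(g)=\int_\cS|\nabla N_g|^2,
\]
and $M_g(\tau)=g(\tau,\pi/2)\,\overline{g(-\tau,-\pi/2)}$. We say that $g$ has \emph{type} $(a,b)$ if $E(g)<\infty$ and $M_g=-e^{-i\pi(b+a\sgn\tau)}$.

\begin{lem}\label{lem:hersch}
If $g$ has type $(a,b)$, the two components of $N_g$ lie in $\cH_{a,b}$ and $\cH_{0,0}$ respectively, and their $Q$-values add up to $E(g)-\int V$. In particular, $(a,b)$ is unstable if $E(g)<\int V$.
\end{lem}

\begin{proof}
Substituting $g(\tau,\pi/2)=M_g/\overline{g(-\tau,-\pi/2)}$ into $N_g$ gives the first claim. The second holds because $|N_g|=1$. The last follows because $Q\geq0$ on $\cH_{0,0}$.
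\end{proof}

The function $\eta=(1+i\zeta)/(1-i\zeta)$ maps $\cS$ to the closed upper half-plane. We take $\arg\eta\in[0,\pi]$ and $\arg\zeta=\vartheta$. Since $\eta(\tau,\pi/2)=-\tanh(\tau/2)$ and $\eta(-\tau,-\pi/2)=\coth(\tau/2)$, for real $\lambda$ we have
\begin{equation}\label{eq:mult}
M_{\zeta^\lambda}=e^{i\pi\lambda},\qquad M_{\eta^\lambda}=e^{i\pi\lambda\sgn\tau}.
\end{equation}
Moreover $M_{gh}=M_gM_h$ and $M_{\bar g}=\overline{M_g}$. The energies needed below are computed in Appendix \ref{app}.

\begin{lem}\label{lem:strip}
Let $a,b\in[0,1]$. If $|a-b|>\kappa$, then $(a,b)$ is unstable. For a Lawson surface this also holds if $|a-b|=\kappa$.
\end{lem}

\begin{proof}
By \eqref{eq:mult}, both $\zeta^{1-b}\eta^{-a}$ and $\eta^{1-a}\zeta^{-b}$ have type $(a,b)$. By Lemma \ref{lem:energy}(i), the smaller of their energies is $4\pi(1-|a-b|)$. We conclude by Lemmas \ref{lem:mass} and \ref{lem:hersch}.
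\end{proof}

\begin{lem}\label{lem:small}
There is $\varepsilon_0>0$, independent of $\Sigma$, such that $(a,b)$ is unstable whenever $a,b>0$ and $3\kappa\leq a+b\leq\varepsilon_0$.
\end{lem}

\begin{proof}
Let $t=\sqrt2-1$ and $\rho=(\zeta-it)/(1-it\zeta)$. Then $M_\rho=-1$, so $g=\rho\,\overline{\zeta^b\eta^a}$ has type $(a,b)$. By Lemma \ref{lem:energy}(ii),
\[
E(g)\leq4\pi\big[1-(\sqrt2-1-o(1))(a+b)\big]\qquad\text{as }a+b\to0.
\]
Since $3(\sqrt2-1)>1$, this is less than $4\pi(1-\kappa)$ when $a+b\geq3\kappa$ is small enough.
\end{proof}

\subsection{A test pair for the towers}

In this subsection $V=V_\kappa$, and $\kappa$ may be any real number in $[0,1)$. Let $\beta\notin2\Z$, and let $f=\sum_{\xi\in\beta+2\Z}f_\xi e^{i\xi\vartheta}$ satisfy $\sum|\xi||f_\xi|^2<\infty$. Direct differentiation shows that
\begin{equation}\label{eq:ext}
u=\sum_\xi f_\xi\,\frac{|\xi|-\delta\tanh\delta\tau}{|\xi|}\;e^{|\xi|\tau+i\xi\vartheta}\in\cH^\beta
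\end{equation}
solves $\Delta u+Vu=0$ in $\cS^-$ and has trace $f$ on $\{\tau=0\}$. On that segment $\partial_\tau u=\sum\sigma(\xi)f_\xi e^{i\xi\vartheta}$, and
\begin{equation}\label{eq:dtn}
Q^-(u)=\pi\sum_\xi\sigma(\xi)|f_\xi|^2,\qquad\text{where }\ \sigma(\xi)=\frac{\xi^2-\delta^2}{|\xi|}.
\end{equation}

\begin{lem}\label{lem:pair}
Let $0<b\leq1/2$ and $0\leq\kappa\leq b/2$. There is $(u_1,u_2)\in\cW_b$ with $Q^-(u_1)<0$ and $Q^-(u_2)<0$. Both functions are bounded, continuous and square integrable on $\cS^-$. In particular, $(a,b)$ is unstable for every $a\in[0,1]$.
\end{lem}

\begin{proof}
Consider
\[
v(\vartheta)=(2\cos\vartheta)^b\,e^{i(1-2b)\vartheta},\qquad|\vartheta|\leq\pi/2.
\]
Expand $v$ once with frequencies in $1-b+2\Z$ and once with frequencies in $-b+2\Z$. Let $u_1$ and $u_2$ be the corresponding extensions \eqref{eq:ext}. By Cauchy's beta integral, the coefficient of $e^{i\xi\vartheta}$ is
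\[
\frac{\Gamma(1+b)}{\Gamma\big(1+\frac{b+x}2\big)\,\Gamma\big(1+\frac{b-x}2\big)},\qquad x=\xi-1+2b .
\]
It is $O(|\xi|^{-1-b})$. Hence $(u_1,u_2)\in\cW_b$, and both functions have the stated regularity. Note that $\delta\geq1-b/2$.

\emph{The first function.} The frequencies that occur are $1-b-2j$ with $j\geq0$, and their coefficients are $d_j=\binom bj$. We have
\[
j^2d_j^2-(j+1)^2d_{j+1}^2=b(2j-b)\,d_j^2 .
\]
Summing over $j\geq1$ gives $\sum_{j\geq1}(2j-b)d_j^2=b$. Since $b\leq1/2$ and $\sigma(\xi)\leq|\xi|$,
\[
\sum_{j\geq1}\sigma(1-b-2j)\,d_j^2\leq\sum_{j\geq1}(2j-1+b)\,d_j^2\leq b .
\]
The remaining term is $\sigma(1-b)\leq(-b+3b^2/4)/(1-b)<-b$. So $Q^-(u_1)<0$.

\emph{The second function.} The frequencies are $\xi_j=2j-b$ with $j\in\Z$. Their coefficients $c_j$ satisfy $c_0\neq0$ and $(j+\frac12+b)c_{j+1}=(\frac12-j)c_j$. Put $x_j=2j-1+b$ and $T_j=(j-\frac12+b)^2c_j^2$. Then
\[
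T_j-T_{j+1}=b\,x_jc_j^2,\qquad T_1=c_0^2/4,\qquad T_j\to0\ \text{ as }j\to\pm\infty .
\]
Therefore $\sum_{j\geq1}|x_j|c_j^2=\sum_{j\leq0}|x_j|c_j^2=c_0^2/(4b)$.

For $j\leq0$ we have $|\xi_j|\leq|x_j|$. For $j\geq1$ we have $x_j\geq1$, so $\xi_j=x_j+1-2b\leq(2-2b)x_j$. In \eqref{eq:dtn} we keep the negative part of $\sigma$ only for $j=0$, and obtain
\[
\frac1\pi Q^-(u_2)\leq\frac{c_0^2}b\Big(\frac{3-2b}4-\delta^2\Big).
\]
This is negative, since $\delta^2>1-b\geq(3-2b)/4$. The last claim follows from Lemma \ref{lem:split}.
\end{proof}

\section{Some geometric consequences}

We now locate the stable classes and count them. Two lines of classes, $b=0$ and $b=\kappa$, can be treated for both families together.

\begin{lem}\label{lem:rows}
Put $a_0=0$ for a tower and $a_0=1/m$ for a Lawson surface.
\begin{itemize}
\item[(i)] The classes $(p/m,0)$ with $1\leq p\leq m$ are unstable.
\item[(ii)] There is a largest $\alpha\in[0,1]$ such that $(\alpha,\kappa)$ is stable, and $a_0\leq\alpha\leq2\kappa$.
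\item[(iii)] The classes $(a_0,\kappa)$ and $(\alpha,\kappa)$ are stable with nullity one. For $a_0<a<\alpha$, the class $(a,\kappa)$ is stable and nondegenerate.
\item[(iv)] For a Lawson surface, $\alpha<2\kappa$ and $(0,\kappa)$ is unstable.
\end{itemize}
\end{lem}

\begin{proof}
(i) Consider first a tower. The class $(1,0)$ contains the constants, so it is unstable. Let $0<a<1$, and let $h\geq0$ be a smooth function with small support and $h(0,0)>0$. For real $\lambda$, the pair $(h,h+\lambda\tanh\delta\tau)$ lies in $\cW_0$. The value of $B_a$ on it is
\[
Q^-(h)+2\lambda s^2\delta\int_{\{\tau=0\}}h,
\]
which is negative for suitable $\lambda$.

For a Lawson surface, write $\nu=(\nu_z,\nu_w)\in\C^2$. The function $\bar\nu_z$ lies in $\cH_{1/m,0}$, and it is nonzero at the vertices on $\{w=0\}$. Since $\Delta_\Sigma\nu=-|A|^2\nu$, we have $Q(\bar\nu_z)=-2\int_D|\nu_z|^2dA<0$. The class $(0,0)$ is stable, so Lemma \ref{lem:convex} shows that $(a,0)$ is unstable for $1/m\leq a\leq1$.

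(ii)--(iv) The class $(a_0,\kappa)$ contains a nonzero Jacobi field of $\Sigma$. For a tower it is $\sech(\delta\tau)e^{i\delta\vartheta}$. For a Lawson surface it is the complex conjugate of $z\nu_w-w\nu_z$. The real part of this function is the normal component of a Killing field without zeros, which cannot be tangent to a surface of genus larger than one. So $(a_0,\kappa)$ is degenerate, and by Proposition \ref{prop:bott} it is stable with nullity one.

By Lemma \ref{lem:split}, stability of $(a,\kappa)$ is a closed condition on $a\in(0,1)$. Together with Lemma \ref{lem:strip}, this gives (ii) and (iv). Suppose $\alpha>a_0$ and $(\alpha,\kappa)$ is nondegenerate. Then $B_\alpha$ is coercive, and so is $B_a$ for $a$ near $\alpha$. This contradicts the choice of $\alpha$.

For $a_0<a<\alpha$ the class is stable by Lemma \ref{lem:convex}. If it were degenerate, all classes $(t,\kappa)$ with $0<t<1$ would be degenerate, hence stable by Proposition \ref{prop:bott}. This fails for $t>2\kappa$.
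\end{proof}

\subsection{The index of the saddle towers}

We identify the threshold by constructing a Jacobi field.

\begin{prop}\label{prop:field}
Let $\Sigma$ be a tower and $0<a<1$. If $\cF_k(a)=0$, then $(a,\kappa)$ is degenerate.
\end{prop}

\begin{proof}
Put $\partial=\zeta\,d/d\zeta$ and $L=\partial^2-\delta^2$. For $(r_0,r_1)\in\R^2\setminus\{0\}$, define on $\{\operatorname{Re}\zeta>0\}$, with principal branches,
\[
\chi(\zeta)=\zeta^{\delta+1}(ir_0+r_1\zeta)(1+i\zeta)^{a-2}(1-i\zeta)^{-1-a}.
\]

\emph{Step 1: two boundary functions.} For $|\zeta|<1$, the function $\zeta^{-\delta}\chi$ is a real power series in $i\zeta$ without constant term. For $|\zeta|>1$, the function $e^{-i\pi a}\zeta^{-\delta}\chi$ is a real power series in $1/(i\zeta)$ without constant term. The singularities at $\pm i$ show that the coefficient of $\zeta^j$ in either series is $O(|j|^{1-a}+|j|^a)$.

Now $L\zeta^{\delta+j}=j(2\delta+j)\zeta^{\delta+j}$ and $1<2\delta<2$. Hence there are real numbers $v_j$, $j\in\Z$, with $v_0$ arbitrary, such that
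\begin{equation}\label{eq:chi}
\chi=c\,Lf_1^++is\,Lf_2^+\quad(|\zeta|<1),\qquad
e^{-i\pi a}\chi=c\,Lf_1^--is\,Lf_2^-\quad(|\zeta|>1).
\end{equation}
Here each $f_l^\pm$ is a sum of terms $v_j\zeta^{\delta+j}$. The index $j$ is even for $l=1$ and odd for $l=2$, and $j\geq0$ for the sign $+$ and $j<0$ for the sign $-$.

We have $v_j=O(|j|^{-1-a}+|j|^{a-2})$, so $\sum|j|v_j^2<\infty$. Let $f_l=f_l^++f_l^-$ on the arc $\zeta=e^{i\vartheta}$, $|\vartheta|<\pi/2$. The extensions \eqref{eq:ext} of $f_1$ and $f_2$ are functions $u_1\in\cH^{1-\kappa}$ and $u_2\in\cH^{-\kappa}$, not both zero.

\emph{Step 2: matching on the arc.} Let $X$ and $Y$ be the holomorphic functions on the half-plane whose values on the positive real axis are the real and imaginary parts of $e^{-i\pi a/2}\chi$. By \eqref{eq:chi},
\begin{equation}\label{eq:XY}
L(c^2f_1^\pm+s^2f_2^\pm)=X,\qquad L(f_1^\pm-f_2^\pm)=\mp\frac Y{cs}.
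\end{equation}
In particular, all the $f_l^\pm$ continue holomorphically to the half-plane. By the definition of $\sigma$, on the arc we have
\[
\partial_\tau u_l=\int_0^\zeta Lf_l^+\,\frac{d\zeta}\zeta+\int_\zeta^\infty Lf_l^-\,\frac{d\zeta}\zeta .
\]
Therefore, on the arc,
\begin{equation}\label{eq:flux}
c^2\partial_\tau u_1+s^2\partial_\tau u_2=\int_0^\infty X\,\frac{d\zeta}\zeta .
\end{equation}

By \eqref{eq:XY}, $L(f_1-f_2)=0$. So $f_1-f_2=A_+\zeta^\delta+A_-\zeta^{-\delta}$ for some constants $A_\pm$, and we choose $v_0$ so that $A_+=0$. To find $A_-$, integrate the identity $\partial\big(\zeta^\delta(\partial-\delta)h\big)=\zeta^\delta Lh$ over $(0,1)$ for $h=f_1^+-f_2^+$, and over $(1,\infty)$ for $h=f_1^--f_2^-$. This gives
\begin{equation}\label{eq:Aminus}
2\delta\,cs\,A_-=\operatorname{f.p.}\int_0^\infty\zeta^\delta\,Y\,\frac{d\zeta}\zeta .
\end{equation}
The integral over $(0,Z)$ equals $C_1Z^{2\delta-1}+C_0+o(1)$ as $Z\to\infty$, and the finite part f.p.\ denotes the constant $C_0$.

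\emph{Step 3: the two periods.} With $\zeta=\tan\varphi$ we have
\[
e^{-i\pi a/2}\chi\,\frac{d\zeta}\zeta=\tan^\delta\!\varphi\,\cos\varphi\,(ir_0+r_1\tan\varphi)\,e^{-iy}\,d\varphi .
\]
The right-hand side of \eqref{eq:flux} is thus $r_0S(\delta)+r_1C(\delta+1)$. That of \eqref{eq:Aminus} is $r_0C(2\delta)-r_1\operatorname{f.p.}S(2\delta+1)$. Integrating the derivative of $\tan^{2\delta}\!\varphi\,\cos\varphi\,\sin y$, whose boundary term has zero finite part, we find
\begin{equation}\label{eq:parts}
(2\delta-1)\operatorname{f.p.}S(2\delta+1)=-2\delta\,S(2\delta-1)-(1-2a)\,C(2\delta).
\end{equation}
So the determinant of the two linear forms in $(r_0,r_1)$ is $\cF_k(a)/(2\delta-1)=0$, and we can choose $(r_0,r_1)\neq0$ so that both vanish.

Then $(u_1,u_2)\in\cW_\kappa$, and $c^2\partial_\tau u_1+s^2\partial_\tau u_2=0$ on the arc. Integration by parts shows that this pair is $B_a$-orthogonal to every pair in $\cW_\kappa$ that vanishes near the vertices. Such pairs are dense, because points have zero capacity. The claim follows from Lemma \ref{lem:split}.
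\end{proof}

\paragraph{Proof of Theorem \ref{thm:towers}.}
For $a=0$ we have $y=\varphi$, so $S(\mu)=C(\mu+1)$ and $\cF_k(0)=2S(\delta)C(2\delta)>0$. For $a=1$ we have $\sin y=\cos\varphi$. Then $S(2\delta+1)$ converges and is positive, and \eqref{eq:parts} shows that the bracket in $\cF_k(1)$ is negative. Hence $\cF_k(1)<0$, and $\cF_k$ has a zero in $(0,1)$.

Any such zero gives a degenerate, hence stable, class $(a,\kappa)$. By Lemma \ref{lem:rows} it equals $\alpha$. So the zero $\alpha_k=\alpha$ is unique, and $\alpha_k\leq2/k$.

We count the stable classes in Proposition \ref{prop:bott}, using \eqref{eq:sym}.
\begin{itemize}
\item For $q=0$, only the trivial class is stable.
\item For $2\leq q\leq k-2$, no class is stable, by Lemma \ref{lem:pair}.
\item For $q=1$, the stable classes are those with $|p|\leq m\alpha_k$. The degenerate ones are those with $p=0$ or $|p|=m\alpha_k$.
\item The value $q=k-1$ contributes the same as $q=1$.
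\end{itemize}
Thus $3+4\lfloor m\alpha_k\rfloor$ of the $2km$ classes are stable, and each of the others has index one and nullity zero. This gives the formulas for the index and the nullity.

Finally, fix $x>0$, put $a=x/k$ and let $k\to\infty$. Then $S(\delta)$ and $S(2\delta-1)$ tend to $\pi/4$. We have $\cos y=\cos\varphi+a(2\varphi-\pi/2)\sin\varphi+O(a^2)$. For continuous $h$,
\[
(2-\mu)\int_0^{\pi/2}\tan^\mu\!\varphi\,\cos\varphi\;h(\varphi)\,d\varphi\longrightarrow h(\pi/2)\qquad\text{as }\mu\uparrow2 .
\]
Hence $C(\delta+1)\to\frac\pi4(1+2x)$ and $C(2\delta)\to\frac\pi4(1+x)$, so that
\[
\cF_k(x/k)\longrightarrow\frac{\pi^2}8\,(1-x-x^2).
\]
Since $\cF_k$ is positive before $\alpha_k$ and negative after it, $k\alpha_k\to(\sqrt5-1)/2$. \qed

\subsection{The index of the Lawson surfaces}

The Lawson potentials are not explicit. However, the stability of two classes forces them to approach the potentials \eqref{eq:Vk}.

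\begin{lem}\label{lem:limit}
Let $V^j$ be the potential of $\xi_{m_j-1,k_j-1}$, where $m_j\geq k_j\geq3$, $m_j\to\infty$ and $1/k_j\to\kappa\in[0,1/3]$. Then $\int V^jf\to\int V_\kappa f$ for every bounded continuous function $f$ on the interior of $\cS$.
\end{lem}

\begin{proof}
Let $Q_j$ be the form with potential $V^j$, applied to vector functions componentwise. Let $N_j$ be the map associated with $g=\zeta^{1-1/k_j}\eta^{-1/m_j}$. Its components lie in the classes $(1/m_j,1/k_j)$ and $(0,0)$, which are both stable. By Lemmas \ref{lem:mass}, \ref{lem:hersch} and \ref{lem:energy}(i),
\[
0\leq Q_j(N_j)=4\pi\Big(1-\frac1{k_j}+\frac1{m_j}\Big)-\int V^j\leq\frac{4\pi}{m_j}.
\]
In particular $\int V^j\to\int V_\kappa$.

Let $f$ be real and smooth, with compact support in the interior of $\cS$. The components of $fN_j$ lie in the same two classes. Since $|N_j|=1$, the Cauchy--Schwarz inequality for nonnegative forms gives
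\[
\Big|\int f\,(|\nabla N_j|^2-V^j)\Big|^2=|Q_j(N_j,fN_j)|^2\leq\frac{4\pi}{m_j}\int|\nabla(fN_j)|^2\longrightarrow0 .
\]
Also $|\nabla N_j|^2\to V_\kappa$ locally uniformly in the interior. This proves the claim for such $f$. The general case follows because the $V^j$ are positive and their total masses converge to that of $V_\kappa$.
\end{proof}

\begin{prop}\label{prop:middle}
For all but finitely many pairs $m\geq k\geq4$, every class $(a,b)$ of $\xi_{m-1,k-1}$ with $0\leq a\leq1$ and $2/k\leq b\leq1/2$ is unstable.
\end{prop}

\begin{proof}
Suppose that infinitely many distinct pairs $(m_j,k_j)$ have a stable class $(a_j,b_j)$ in this range. Then $m_j\to\infty$. We may assume that $1/k_j\to\kappa$ and $b_j\to b\geq2\kappa$.

If $b=0$, Lemma \ref{lem:strip} gives $|a_j-b_j|<1/k_j\leq b_j/2$. So $a_j>0$, $a_j+b_j>3/k_j$ and $a_j+b_j\to0$. This contradicts Lemma \ref{lem:small}.

If $b>0$, take the pair $(u_1,u_2)$ of Lemma \ref{lem:pair} for $V_\kappa$, and multiply both functions by $e^{-i(b_j-b)\vartheta}$. The new pair lies in $\cW_{b_j}$. The Dirichlet integrals converge, because $u_1$ and $u_2$ are square integrable. The potential terms converge by Lemma \ref{lem:limit}. So for large $j$ both functions have negative $Q_j^-$, and $(a_j,b_j)$ is unstable by Lemma \ref{lem:split}. This is again a contradiction.
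\end{proof}

\paragraph{Proof of Theorem \ref{thm:lawson}.}
The bounds in (i) are contained in Lemma \ref{lem:rows}. By that lemma and \eqref{eq:sym}, the stable classes with $q\in\{0,1,k-1\}$ are as follows:
\begin{itemize}
\item the trivial class;
\item the classes with $q=1$ and $1\leq|p|\leq m\alpha_{m,k}$;
\item equally many classes with $q=k-1$.
\end{itemize}
Their number is $1+4\lfloor m\alpha_{m,k}\rfloor$. Their total nullity is $2+4$, with $4$ more if $m\alpha_{m,k}$ is an integer larger than $1$. Proposition \ref{prop:bott} now gives (iii). It also gives (ii), because for $k=3$ there are no other values of $q$, and for $k\geq4$ Proposition \ref{prop:middle} applies.

It remains to prove the limit in (i). Fix $k$, and let $V^m$ be the potential of $\xi_{m-1,k-1}$.

Let $\alpha_k<a<1$. For the tower, $Q$ is negative on an eigenfunction $u\in\cH_{a,\kappa}$. Replacing $u$ by $u\min(1,R/|u|)$ with $R$ large, we may assume that it is bounded. By Lemma \ref{lem:limit}, $(a,\kappa)$ is unstable for $\xi_{m-1,k-1}$ when $m$ is large. By Lemma \ref{lem:rows}(iii), $\alpha_{m,k}<a$ for such $m$.

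Now let $0<a<\alpha_k$, and suppose that $(a,\kappa)$ is unstable along a sequence $m\to\infty$. Choose $u_m\in\cH_{a,\kappa}$ with
\[
\int|\nabla u_m|^2=1<\int V^m|u_m|^2 .
\]
We work in the round metric of the $\zeta$-sphere and regard $V^m$ as a density with respect to it. Let $\varrho$ be the distance to the four vertices.

By \eqref{eq:bloch}, a small half-circle about a vertex and the antipodal half-circle join into a circle on which $u_m$ is quasi-periodic. The multiplier is $e^{\pm2\pi ia}$ or $e^{\pm2\pi i\kappa}$, and neither equals $1$. The inequalities of Wirtinger and Poincar\'e then give
\begin{equation}\label{eq:hardy}
\int\varrho^{-2}|u_m|^2\leq C,
\end{equation}
with $C$ independent of $m$. Along a subsequence, $u_m\to u\in\cH_{a,\kappa}$ weakly in $H^1$ and strongly in $L^2$.

The components of the unit bivector $n=x\wedge\nu$ are Jacobi fields. So $n$ is a harmonic map into $\Sph^5$ with $|\nabla n|^2=V^m$. By reflection across the edges, it is defined on every disc of the $\zeta$-sphere that avoids the vertices. A harmonic map into $\Sph^5$ with sufficiently small energy on a disc $B_r$ satisfies $r^2|\nabla n|^2\leq C\int_{B_r}|\nabla n|^2$ at the centre \cite{SU81}.

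Let $\varepsilon>0$ be small. By Lemma \ref{lem:limit} there is $r>0$ such that, for large $m$, every disc of radius $r$ has $V^m$-mass at most $\varepsilon$. Hence
\[
V^m\leq C\varepsilon\,\min(\varrho,r)^{-2}.
\]
By \eqref{eq:hardy}, the set $\{\varrho\leq r\}$ contributes at most $C\varepsilon$ to $\int V^m|u_m|^2$. On its complement, $V^m$ is uniformly bounded and converges weakly to $V_\kappa$, while $u_m\to u$ in $L^2$. Letting $m\to\infty$ and then $\varepsilon\to0$, we obtain
\[
\int V_\kappa|u|^2\geq1\geq\int|\nabla u|^2 .
\]
This is impossible, because for the tower the class $(a,\kappa)$ is stable and nondegenerate. So $\alpha_{m,k}\geq a$ for large $m$, and the limit follows. \qed

\paragraph{Proof of Corollary \ref{cor:growth}.}
For fixed $k$, Theorem \ref{thm:lawson}(ii) applies to all large $m$, and (i) gives the limit. If the index were eventually affine in the genus, the integers $\lfloor m\alpha_{m,k}\rfloor$ would be eventually affine in $m$. Their slope $\alpha_k$ would then be an integer, whereas $0<\alpha_k<1$. \qed

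\appendix

\section{The energy of the test maps}\label{app}

We keep the notation of Section 4.1, with $t=\sqrt2-1$ and $\rho=(\zeta-it)/(1-it\zeta)$.

\begin{lem}\label{lem:energy}
The following statements hold.
\begin{itemize}
\item[(i)] For real $\lambda$ and $\mu$, we have $E(\zeta^\lambda\eta^\mu)=4\pi(|\lambda|+|\mu|)$.
\item[(ii)] Let $a,b>0$, $F=\zeta^b\eta^a$ and $g=\rho\bar F$. Then, as $a+b\to0$,
\[
E(g)\leq4\pi\big[1-(\sqrt2-1-o(1))(a+b)\big].
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $g=e^{h+i\psi}$, and let $\mathcal A(g)=\int\sech^2h\;dh\wedge d\psi$ be the signed area of the map. Comparing the energy density with the Jacobian gives
\begin{equation}\label{eq:EA}
E(g)=2\mathcal A(g)+4\int\sech^2h\;\Big|\frac{\partial_{\bar\zeta}\,g}g\Big|^2,
\end{equation}
where the integral is taken over the half-plane $\operatorname{Re}\zeta>0$.

For the maps in the statement, $\psi$ is constant on each boundary arc between consecutive zeros and poles. Apply Stokes' theorem to $\tanh h\,d\psi$. Only small half-circles about the zeros and poles contribute. A holomorphic zero or pole of order $\ell$ contributes $\pi\ell$, and an antiholomorphic one contributes $-\pi\ell$. This proves (i).

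In case (ii), the zero and the pole of $\rho$ lie on the boundary. We get $\mathcal A(g)=2\pi(1-a-b)$, and the last integral in \eqref{eq:EA} is
\[
I=\int\sech^2\big(\log|\rho|+\log|F|\big)\,|F'/F|^2 .
\]
Fix a small $r>0$. Outside the $r$-neighbourhoods of the four vertices, the contribution to $I$ is $O_r((a+b)^2)$. For $|\zeta|<r$ we have
\[
|F'/F|=b/|\zeta|+O(a),\qquad\log|\rho|+\log|F|=\log t+b\log|\zeta|+O(r).
\]
Put $x=b\log|\zeta|$. Up to an error $O((a+b)^2)$, this half-disc contributes at most
\[
(1+O(r))\,\pi b\int_{-\infty}^0\sech^2(x+\log t)\,dx=(1+O(r))\,\pi b\Big(1-\frac1{\sqrt2}\Big).
\]
The point $\zeta=i$ is the other zero of $F$, and $|\rho(i)|=(1-t)/(1+t)=t$. So its contribution is the same, with $a$ in place of $b$. At $\infty$ and $-i$ the function $F$ has poles and $|\rho|=1/t$, so these points give the same two contributions again.

Since $r$ is arbitrary, $I\leq\pi(2-\sqrt2+o(1))(a+b)$. Claim (ii) now follows from \eqref{eq:EA}.
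\end{proof}

\begin{thebibliography}{KuW26}

\bibitem[Bot56]{Bot56} R. Bott, \emph{On the iteration of closed geodesics and the Sturm intersection theory}, Comm. Pure Appl. Math. 9 (1956), 171--206.

\bibitem[Cho90]{Cho90} J. Choe, \emph{Index, vision number and stability of complete minimal surfaces}, Arch. Rational Mech. Anal. 109 (1990), 195--212.

\bibitem[CS09]{CS09} J. Choe, M. Soret, \emph{First eigenvalue of symmetric minimal surfaces in $S^3$}, Indiana Univ. Math. J. 58 (2009), 269--281.

\bibitem[EK93]{EK93} N. Ejiri, M. Kotani, \emph{Index and flat ends of minimal surfaces}, Tokyo J. Math. 16 (1993), 37--48.

\bibitem[FC85]{FC85} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three-manifolds}, Invent. Math. 82 (1985), 121--132.

\bibitem[Her70]{Her70} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

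\bibitem[HPY17]{HPY17} X. Hu, A. Portaluri, R. Yang, \emph{A dihedral Bott-type iteration formula and stability of symmetric periodic orbits}, arXiv preprint, May 2017.

\bibitem[KW20]{KW20} N. Kapouleas, D. Wiygul, \emph{The index and nullity of the Lawson surfaces $\xi_{g,1}$}, Camb. J. Math. 8 (2020), 363--405.

\bibitem[KW22]{KW22} N. Kapouleas, D. Wiygul, \emph{The Lawson surfaces are determined by their symmetries and topology}, J. Reine Angew. Math. 786 (2022), 155--173.

\bibitem[Kar88]{Kar88} H. Karcher, \emph{Embedded minimal surfaces derived from Scherk's examples}, Manuscripta Math. 62 (1988), 83--114.

\bibitem[KS26]{KS26} M. Karpukhin, M. B. Schulz, \emph{Index and nullity of minimal surfaces via representation theory}, arXiv:2610.03023.

\bibitem[KuW26]{KuW26} R. Kusner, P. Wang, \emph{Willmore stability of minimal surfaces in the $n$-sphere}, arXiv:2611.26238.

\bibitem[Law70]{Law70} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970), 335--374.

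\bibitem[MR91]{MR91} S. Montiel, A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, Lecture Notes in Math. 1481, Springer, 1991, 147--174.

\bibitem[SU81]{SU81} J. Sacks, K. Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem[Wiy26]{Wiy26} D. Wiygul, \emph{Morse index of Karcher saddle towers in $\mathbb R^2\times\mathbb S^1(m)$}, arXiv:2608.13451.

\end{thebibliography}

\end{document}
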